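\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Matrix}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\wbar}[1]{\overline{#1}}
\newcommand{\what}[1]{\widehat{#1}}
\newcommand{\ram}{\mathfrak{r}}
\newcommand{\Rq}{\mathcal{R}_q}
\newcommand{\J}{\mathcal{J}_\pi}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[A shorter expansion for sums of hyper-Kloosterman sums]{A shorter spectral expansion for sums of hyper-Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buttcane expressed a smooth sum of $SL(3,\Z)$ hyper-Kloosterman sums, with moduli of size $C$, as a spectral sum whose trivial bound is $C^{7/2+\epsilon}$.
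Using forms on the groups $\Gamma_0(q)$, we give an exact formula for the same sum whose trivial bound is $C^{37/11+\epsilon}$, or $C^{13/4+\epsilon}$ under the Ramanujan-Selberg conjecture.
We also show that $7/2$ cannot be lowered at level one, which answers a question of Buttcane, and that $13/4$ is optimal for formulas of our shape.
\end{abstract}

\maketitle

Kuznetsov's formula \cite{Kuz} converts a smooth sum of classical Kloosterman sums over the modulus into a sum over $GL(2)$ automorphic forms.
Bump, Friedberg and Goldfeld \cite{BFG} asked for a counterpart for the hyper-Kloosterman sums
\[ \operatorname{Kl}_3(a_1,a_2,a_3,c) = \sum_{x_1x_2x_3\equiv 1 \ (\mathrm{mod}\ c)} e\Bigl(\frac{a_1x_1+a_2x_2+a_3x_3}{c}\Bigr), \qquad e(x)=e^{2\pi i x}. \]
These enter the Fourier coefficients of $SL(3,\Z)$ Poincar\'e series through the Weyl element $w_5$: if $m_1=n_2$ and $c>0$, then $S_{w_5}(m,n,(c,c^2))=c\operatorname{Kl}_3(n_1,m_1,m_2,c)$.
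The difficulty is to separate them from the long-element sums $S_{w_l}$.

After treating the long element in \cite{ArithKuzII} by a method of Cogdell and Piatetski-Shapiro \cite{CPS}, Buttcane \cite{But} solved this problem.
For $m,n\in\Z_{\ne0}^2$ and $f\in C_c^\infty(\R^\times)$, he expanded
\[ \mathcal{K}(C) := \sum_{\substack{0 \ne c_1, c_2 \in \Z \\ m_1 c_2=n_2 c_1^2}} S_{w_5}(m,n,c) f\Bigl(C^3\frac{m_1^2 m_2 n_1}{n_2 c_1^3}\Bigr) \]
over the spectrum of $SL(3,\Z)$.
The trivial bound on his spectral side, obtained by taking absolute values, is $C^{7/2+\epsilon}$, whereas Deligne's bound gives $\mathcal{K}(C)\ll C^{3+\epsilon}$.
He asked whether another test function could remove this loss, possibly at the cost of a small long-element term, and suggested that the answer is no \cite[Sect 2]{But}.
We know of no later improvement.

In this paper, we shorten the expansion by letting the level vary.
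Let $\Gamma_0(q)\subset\Gamma=SL(3,\Z)$ consist of the matrices with bottom row $(0,0,*)$ modulo $q$, and let $\mathcal{B}(q)$ be its generic spectrum, with Fourier coefficients $A_\Xi(m)$ (see Section~\ref{sect:Spectral}).
Writing $\ram_q$ for the Ramanujan sum, we define an operator on functions on $\Gamma_0(q)\backslash SL(3,\R)$ by
\[ (\Rq\Phi)(g) = \sum_{\gamma\in\Gamma_0(q)\backslash\Gamma} \ram_q(\gamma_{31})\,\Phi(\gamma g). \]
Throughout, $m,n,f$ and $\epsilon>0$ are fixed, implied constants may depend on them, and $C$ is large.

\begin{thm}
\label{thm:MainCor}
For $Q=C^{8/11}$, there are explicit test functions $F_q$, with Bessel transforms $\what{F}_q$, such that
\begin{equation}
\label{eq:Main}
	\mathcal{K}(C) = |m_1m_2n_1| \sum_{q\le 2Q} \int_{\mathcal{B}(q)} A_{\Rq\Xi}(n)\wbar{A_\Xi(m)}\, \what{F}_q(\pi_\Xi)\, d\Xi
\end{equation}
and
\begin{equation}
\label{eq:Trivial}
	\sum_{q\le 2Q} \int_{\mathcal{B}(q)} \bigl|A_{\Rq\Xi}(n)A_\Xi(m) \what{F}_q(\pi_\Xi)\bigr|\, d\Xi \ll C^{\frac{37}{11}+\epsilon}.
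\end{equation}
Under the Ramanujan-Selberg conjecture, the same holds with $Q=C^{1/2}$ and the exponent $\frac{13}{4}$ in place of $\frac{37}{11}$.
\end{thm}

The gain has a simple source.
The $w_5$ cell is distinguished from the long cell by the equation $\gamma_{31}=0$, where $\gamma_{31}$ is naturally of size $C$.
In \cite{But}, this equation is detected at the real place, with conductor $C$.
We detect it with the delta symbol of Duke, Friedlander and Iwaniec \cite{DFI}, which needs only conductors up to $C^{1/2}$, and the loss is the square root of the conductor.

Higher levels bring in more of the (conjecturally empty) complementary spectrum.
For large $q$, we remove it by a slow oscillation that moves the test function onto forms of large weight.
For small $q$, we offset it with a large sieve inequality, in the manner of Deshouillers and Iwaniec \cite{DI}.

The change of level is necessary.
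Let $T_w(F)$ be the weight that a test function $F$ puts on the sums $S_w$, and let $\|\what{F}\|_1$ be the $L^1$ norm of $\what{F}$ for the Plancherel measure, which is the density in the Weyl law.
Put
\[ y_c = \Bigl(\frac{m_1n_2c_2}{c_1^2},\frac{m_2n_1c_1}{c_2^2}\Bigr). \]

\begin{thm}
\label{thm:LevelOne}
Suppose $f\ne0$. Every test function $F$ with $T_{w_5}(F)(1,t)=f(C^3t)$ satisfies
\[ \|\what{F}\|_1+\sum_{c\in\Z_{\ne0}^2} |c_1c_2|^{1/2}\,|T_{w_l}(F)(y_c)| \gg C^{\frac72-\epsilon}. \]
\end{thm}

The second term is the long-element term with $S_{w_l}$ replaced by its square-root bound.
So Buttcane's question has a negative answer, and his test function is optimal at level one.

\section{Results}

Let $\theta$ be a bound towards the Ramanujan-Selberg conjecture that is valid at all levels.
By Kim and Sarnak \cite{KS}, we may assume $\theta\le\frac{5}{14}$.
We write $\varphi$ for Euler's function.

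\begin{thm}
\label{thm:MainThm}
Let $C^{1/2}\le Q\le C$. The test functions $F_q$ of Section~\ref{sect:TestFun} have the following properties.
\begin{enumerate}
\item The formula \eqref{eq:Main} holds, and for all $t\in\R^\times$ and $c\in\Z_{\ne0}^2$,
\begin{equation}
\label{eq:Weights}
	\sum_q \varphi(q)T_{w_5}(F_q)(1,t)=f(C^3t), \qquad \sum_q \ram_q(c_1)T_{w_l}(F_q)(y_c)=0.
\end{equation}
\item The tempered spectrum contributes $O(C^{3+\epsilon}Q^{1/2})$ to the left side of \eqref{eq:Trivial}. Likewise $\sum_q q^{3/2}\|\what{F}_q\|_1\ll C^{3+\epsilon}Q^{1/2}$.
\item The complementary spectrum contributes $O(C^{\frac92-\theta+\epsilon}Q^{4\theta-\frac52})$ to the left side of \eqref{eq:Trivial}.
\end{enumerate}
\end{thm}

The two contributions balance at $Q=C^{(3-2\theta)/(6-8\theta)}$, where the exponent of $C$ is
\[ 3+\frac{3-2\theta}{12-16\theta}. \]
The cases $\theta=\frac{5}{14}$ and $\theta=0$ give Theorem~\ref{thm:MainCor}.

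The operator $\Rq$ has norm $q^{3/2}$, so $\sum_q q^{3/2}\|\what{F}_q\|_1$ is the size that Cauchy-Schwarz and the Weyl law assign to a formula of the shape \eqref{eq:Main}.
At $Q=C^{1/2}$, this size is $O(C^{13/4+\epsilon})$ unconditionally, and no choice of test functions does better.

\begin{thm}
\label{thm:Lower}
Suppose $f\ne0$, and let $(F_q)$ be any finite family of test functions satisfying the first equation in \eqref{eq:Weights}. Put
\[ \mathcal{S}=\sum_q q^{3/2}\|\what{F}_q\|_1, \qquad \mathcal{L}=\sum_{c\in\Z_{\ne0}^2}|c_1c_2|^{1/2}\Bigl|\sum_q\ram_q(c_1)T_{w_l}(F_q)(y_c)\Bigr|. \]
Then $C^{1/4}\mathcal{S}+\mathcal{L}\gg C^{7/2-\epsilon}$.
If $F_q=0$ for all $q>1$, then $\mathcal{S}+\mathcal{L}\gg C^{7/2-\epsilon}$.
The implied constants do not depend on the $F_q$.
\end{thm}

The second assertion is Theorem~\ref{thm:LevelOne}.

\section{Further Explorations}

We list what our results leave open.
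\begin{itemize}
\item We do not improve the bound $\mathcal{K}(C)\ll C^{3+\epsilon}$. Theorem~\ref{thm:Lower} shows that, for formulas of the shape \eqref{eq:Main}, taking absolute values and applying the Weyl law cannot do so.
\item We have not obtained the exponent $\frac{13}{4}$ in \eqref{eq:Trivial} unconditionally. The only obstacle is the complementary spectrum of level at most $C^{1/2}$, for which one would want a stronger density estimate on average over the level.
\item Theorem~\ref{thm:Lower} allows every test function at the real place, but only the weights $\ram_q(\gamma_{31})$ at the finite places. We do not treat other ramified test functions.
\end{itemize}

\section{Background}

We identify $G=PGL(3,\R)$ with $SL(3,\R)$, and matrix entries always refer to the representative of determinant one.
Let $U$ be the upper unipotent group, $\psi_m(u)=e(m_1u_{23}+m_2u_{12})$ and $\psi=\psi_{(1,1)}$.
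A pair $y=(y_1,y_2)$ stands for $\diag(y_1y_2,y_1,1)$.
Haar measures are those of \cite[Sect 3]{But}, and
\[ w_5=\Matrix{&&1\\1\\&1}, \qquad w_l=-\Matrix{&&1\\&1\\1}, \qquad g^\iota=w_l(g^T)^{-1}w_l. \]
A \emph{test function} is a smooth function $F$ on $G$, compactly supported modulo $U$, with $F(ug)=\psi(u)F(g)$.
With $\wbar{U}_w=U\cap w^{-1}U^Tw$, we set
\[ T_w(F)(y)=\int_{\wbar{U}_w}F(ywu)\wbar{\psi(u)}\,du. \]
A quantity is \emph{negligible} if it is $O_N(C^{-N})$ for every $N$.

\subsection{The spectral expansion}
\label{sect:Spectral}
Let $\pi$ be a generic irreducible unitary representation of $G$.
Either $\pi$ is tempered, and we put $\sigma(\pi)=0$, or $\pi$ is complementary, with spectral parameters $\mu=(\sigma+i\tau,-\sigma+i\tau,-2i\tau)$ and $\sigma=\sigma(\pi)\in(0,\frac12)$.
Fix a Whittaker model $W_v(g)=\langle\pi(g)v,\xi\rangle$, where $\xi$ is a distribution vector with $\pi(u)\xi=\psi(u)\xi$.
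For $k\in C_c^\infty(G)$, put
\[ k^\psi(g)=\int_U k(ug)\wbar{\psi(u)}\,du, \qquad v_k=\int_G k(g)\pi(g^{-1})\xi\,dg, \qquad \J(k)=W_{v_k}(I). \]
The vector $v_k$ is smooth and $\langle v_k,v\rangle=\int_{U\backslash G}k^\psi\wbar{W_v}$.
So $\J(k)$ depends only on the test function $F=k^\psi$, and we write $\what{F}(\pi)=\J(k)$.
The Bessel distribution $\J$ satisfies
\begin{equation}
\label{eq:Equivariance}
	\J\bigl(k(u\,\cdot\,u')\bigr)=\psi(uu')\J(k), \qquad u,u'\in U.
\end{equation}

The tempered $\pi$ are indexed by a minimal weight $d\ge0$ and parameters $\mu$ with $\mu_1+\mu_2+\mu_3=0$.
Here $\Re\mu=0$ for $d=0,1$, and $\mu=(\frac{d-1}{2}+r,-\frac{d-1}{2}+r,-2r)$ with $\Re r=0$ for $d\ge2$.
For these $\pi$, we normalize $\xi$ as in \cite{But} and write $d\pi$ for the Plancherel measure $\sum_d\mathbf{sin}^{d*}(\mu)d\mu$.
The Whittaker-Plancherel theorem and the Bessel expansion (\cite[Thm 10]{ArithKuzII}, \cite[Prop 11 and its proof]{But}) state that
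\begin{equation}
\label{eq:Plancherel}
	\int_{U\backslash G}|k^\psi|^2=\int\|v_k\|^2\,d\pi, \qquad T_{w_l}(F)(y)=\int\what{F}(\pi)K^d_{w_l}(y,\mu)\,d\pi,
\end{equation}
where $K^d_{w_l}$ is the long-element Bessel function.
We set $\|\what{F}\|_1=\int|\what{F}(\pi)|\,d\pi$.

For $P\in C_c^\infty(\Gamma_0(q)\backslash G)$, we write Langlands' spectral expansion \cite{MW} as
\[ P=\int\sum_v\langle P,\Xi v\rangle\,\Xi v\,d\Xi, \qquad \|P\|^2=\int\sum_v|\langle P,\Xi v\rangle|^2\,d\Xi. \]
Here $\Xi$ embeds an irreducible unitary representation $\pi_\Xi$ into automorphic forms, $v$ runs through an orthonormal basis of $\pi_\Xi$, and the first expansion converges locally uniformly.
Inner products use the same Haar measure at every level.
Let $\mathcal{B}(q)$ consist of the cusp forms and the Eisenstein series induced from cuspidal data; the remaining $\Xi$ have no non-degenerate Fourier coefficients.
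On $\mathcal{B}(q)$ we have $\sigma(\pi_\Xi)\le\theta$, and we define $A_\Xi(m)$ by
\[ \int_{U(\Z)\backslash U}(\Xi v)(ug)\wbar{\psi_m(u)}\,du=\frac{A_\Xi(m)}{|m_1m_2|}W_v(mg). \]
The same formula, applied to $v\mapsto\Rq\Xi v$, defines $A_{\Rq\Xi}$.
The integrand of \eqref{eq:Main} does not depend on the normalization of $\xi$.

\subsection{Mellin-Barnes integrals}
We need the Bessel function only for $y_1,y_2<0$. By \cite[Sect 3.2]{But},
\begin{equation}
\label{eq:MB}
	K^d_{w_l}(y,\mu)=\iint|4\pi^2y_1|^{1-s_1}|4\pi^2y_2|^{1-s_2}\what{K}(s)\frac{ds_1\,ds_2}{(2\pi i)^2},
\end{equation}
where the contours pass to the right of the poles and their tails lie in $\Re s_i<0$.
For $d=0,1$, the function $\what{K}(s)$ is a linear combination, with bounded coefficients, of the three terms
\[ \mathbf{csc}^d(\mu)\sin\pi(\mu_1'-\mu_3')\frac{\Gamma(s_1-\mu_1')\Gamma(s_1-\mu_3')\Gamma(s_2+\mu_1')\Gamma(s_2+\mu_3')}{\Gamma(1-s_1+\mu_2')\Gamma(1-s_2-\mu_2')\Gamma(s_1+s_2)}, \]
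where $\mu'$ is a cyclic permutation of $\mu$ and
\[ \mathbf{csc}^d(\mu)^{-1}=8\sin\tfrac\pi2(\mu_1-\mu_2)\sin\tfrac\pi2(d+\mu_1-\mu_3)\sin\tfrac\pi2(d+\mu_2-\mu_3). \]
In this case $K^d_{w_l}(y,\mu)$ is holomorphic in $\mu$ on a fixed tube around $\Re\mu=0$.
For $d\ge2$,
\[ \what{K}(s)=\frac{(-1)^d}{4\pi^2}\frac{\Gamma(s_1+2r)\Gamma(s_2-2r)}{\Gamma(s_1+s_2)}\frac{\Gamma(\frac{d-1}{2}+s_1-r)\Gamma(\frac{d-1}{2}+s_2+r)}{\Gamma(\frac{d+1}{2}-s_1+r)\Gamma(\frac{d+1}{2}-s_2-r)}. \]

\subsection{The delta symbol}
Fix a nonzero $h_0\ge0$ in $C_c^\infty(1,2)$, and let $c_Q\asymp1$ satisfy $c_Q\sum_{q\ge1}h_0(q/Q)=Q$. Put
\[ \Delta_q(u)=\frac{c_Q}{qQ}\sum_{j\ge1}\frac1j\Bigl(h_0\Bigl(\frac{qj}{Q}\Bigr)-h_0\Bigl(\frac{|u|}{qjQ}\Bigr)\Bigr). \]
The identity of \cite{DFI} is
\begin{equation}
\label{eq:Delta}
	\sum_{q\ge1}\ram_q(\ell)\Delta_q(\ell)=\delta_{\ell=0}, \qquad \ell\in\Z.
\end{equation}
For $|u|\le2Q^2$, we have $\Delta_q(u)=0$ unless $q\le2Q$, and
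\begin{equation}
\label{eq:DeltaBd}
	\Delta_q^{(i)}(u)\ll_{i,N}(qQ)^{-1-i}\Bigl(1+\frac{|u|}{qQ}\Bigr)^{-N}.
\end{equation}
Indeed, by Poisson summation, the first half of the $j$-sum is $\int h_0(x)\frac{dx}{x}+O((q/Q)^N)$, and the second half is the same integral plus a fixed Schwartz function of $u/qQ$.

\section{Preliminaries on Bessel functions}

The results of this section are used only for Theorem~\ref{thm:Lower}, and we prove them in Section~\ref{sect:BesselProofs}.
Fix a small $\delta>0$, on which implied constants may depend, except in exponents $O(\delta)$.
Call $(\rho,\nu)$ \emph{admissible} if $|\Re\rho|\le\delta$ and either $\nu\in\N$ or $|\Re\nu|\le\delta$. For such a pair, put
\begin{gather*}
	M=1+|\rho|+|\nu|, \qquad V=(1+|\nu+3\rho|)^{1/2}(1+|\nu-3\rho|)^{1/2}, \\
	j_\nu(X)=e^{-\frac\pi2|\Im\nu|}X^{1/2}J_\nu(4\pi X).
\end{gather*}
At most one of $\nu$, $\nu+3\rho$, $\nu-3\rho$ is much smaller than $M$. Hence
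\begin{equation}
\label{eq:VM}
	V^2\gg M, \qquad V^2(1+|\nu|)\gg M^2, \qquad V(1+|\rho|)\gg M.
\end{equation}
Also $V\asymp M$ if $\nu\in\N$ or $|\rho|\le|\nu|/6$.

\begin{lem}
\label{lem:Classical}
Let $(\rho,\nu)$ be admissible.
\begin{enumerate}
\item For $X\ge1$, we have $(X\partial_X)^ij_\nu(X)\ll_i M^\delta V\Bigl(\dfrac{X}{M(X+M)}\Bigr)^{1/2}(X+M)^i$.
\item For $X\ge1+|\nu|$, we have $j_\nu(X)=\sum_\pm e(\pm2X)a_\pm(X)$, where
\[ (X\partial_X)^ia_\pm(X)\ll_i\Bigl(1+\frac{|\nu|^2}{X}\Bigr)^i, \qquad a_\pm(X)=a_\pm(\infty)+O\Bigl(\frac{1+|\nu|^2}{X}\Bigr). \]
\end{enumerate}
\end{lem}

The next proposition refines the contour shift of \cite[Sect 6.4]{But}. What matters is its uniformity over the whole tempered spectrum.

\begin{prop}
\label{prop:Expansion}
For each tempered $\pi$, there is a complex measure $\mathfrak{m}$ on admissible pairs, with $\int VM^{-2\delta}d|\mathfrak{m}|\ll1$, such that for $X\ge1$ and $0<t\le1$,
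\[ \frac{K^d_{w_l}((-X^2,-t/X),\mu)}{tX^{1/2}}=\int t^\rho j_\nu(X)\,d\mathfrak{m}(\rho,\nu)+\mathcal{E}(X,t), \]
where $\mathcal{E}(X,t)\ll(Xt)^{1/2}(X/t)^{O(\delta)}$. For fixed $h,\omega\in C_c^\infty(\R^+)$ and all large $X_0$, we also have
\[ \iint h(X/X_0)\,\omega(C^3t)\,e(\pm2X)\,\mathcal{E}(X,t)\frac{dX}{X_0}\frac{dt}{t}\ll C^{-1}. \]
The implied constants do not depend on $\pi$ or $X_0$.
\end{prop}

\section{Kloosterman sums weighted by Ramanujan sums}

\subsection{Poincar\'e series}

\begin{lem}
\label{lem:Rq}
The operator $\Rq:L^2(\Gamma_0(q)\backslash G)\to L^2(\Gamma_0(q)^\iota\backslash G)$ commutes with $G$ and has norm $q^{3/2}$.
\end{lem}

\begin{proof}
The group $\Gamma_0(q)^\iota$ consists of the matrices with first column $(*,0,0)^T$ modulo $q$.
For $\gamma'\in\Gamma$, we have $(\Rq\Phi)(\gamma'g)=\sum_\gamma\ram_q(x\cdot x')\Phi(\gamma g)$, where $x$ is the bottom row of $\gamma$ and $x'$ is the first column of $\gamma'^{-1}$.
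Both sets of cosets are thereby identified with $\mathbb{P}^2(\Z/q)$, so we need the norm of the matrix $(\ram_q(x\cdot x'))$ on that set.

Extend a function on $\mathbb{P}^2(\Z/q)$ homogeneously to the primitive vectors of $(\Z/q)^3$, and by zero elsewhere.
The matrix then acts as the unnormalized Fourier transform followed by restriction to primitive vectors, so its norm is at most $q^{3/2}$.
Equality holds for functions that sum to zero on the fibres of reduction modulo $q/p$ for each prime $p\mid q$, because their transforms vanish at imprimitive vectors.
\end{proof}

The following is a variant of the Kuznetsov formula of level $q$ in \cite{BBM}, with different groups on the two sides.

\begin{prop}
\label{prop:LevelQ}
If the test function $F$ is supported on $g_{21}g_{32}\ne g_{22}g_{31}$, then
\begin{multline*}
	|n_2|\varphi(q)\sum_{m_1c_2=n_2c_1^2}S_{w_5}(m,n,c)\,T_{w_5}(F)\Bigl(1,\frac{m_1^2m_2n_1}{n_2c_1^3}\Bigr)
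	+\sum_{c}\ram_q(c_1)S_{w_l}(m,n,c)\,T_{w_l}(F)(y_c) \\
	=|m_1m_2n_1n_2|\int_{\mathcal{B}(q)}A_{\Rq\Xi}(n)\wbar{A_\Xi(m)}\,\what{F}(\pi_\Xi)\,d\Xi.
\end{multline*}
\end{prop}

\begin{proof}
Write $F=k^\psi$ and let $P(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma_0(q)}F(m\gamma g)$. Unfolding gives
\begin{equation}
\label{eq:Unfold}
	\langle P,\Xi v\rangle=|m_1m_2|\,\wbar{A_\Xi(m)}\,\langle v_k,v\rangle.
\end{equation}
By the spectral expansion of $P$, the right side of the proposition therefore equals
\[ (n_1n_2)^2\int_{U(\Z)\backslash U}(\Rq P)(un^{-1})\wbar{\psi_n(u)}\,du. \]
On the other hand,
\[ (\Rq P)(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma}\ram_q(\gamma_{31})F(m\gamma g). \]
The entry $\gamma_{31}$ is invariant under $U$ on both sides.
So the Bruhat expansion is the one at level one \cite[Prop 12, Thm 3]{But}, with each term multiplied by $\ram_q(\gamma_{31})$.
The support condition leaves only the cell of $w_5$, where $\gamma_{31}=0$, and the cell of $w_l$, where $\gamma_{31}=\pm c_1$.
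\end{proof}

\subsection{Block coordinates}
We use a block form of the coordinates of \cite[Sect 5.3]{But}.
If the lower left $2\times2$ block $b$ of $g\in G$ is invertible, then $g$ is uniquely of the form
\[ [x,b,x']:=\Matrix{1&x\\0&I_2}\Matrix{0&1/\det b\\b&0}\Matrix{I_2&x'\\0&1}=\Matrix{xb&xbx'+1/\det b\\b&bx'}, \]
with a row vector $x$ and a column vector $x'$ in $\R^2$.
Fix a nonzero smooth $\chi\ge0$ on $\R^2$, supported in the disc of radius $\frac1{10}$.
Its Fourier transform satisfies $|\what\chi|\asymp1$ on the unit disc.
For $\kappa\in C_c^\infty(GL(2,\R))$ and $D\ge1$, define $k_{D,\kappa}\in C_c^\infty(G)$ by
\[ k_{D,\kappa}([x,b,x'])=\frac{\chi(x)\chi(x')}{\what\chi(1,0)\what\chi(0,1)}\,\kappa(b/D). \]

\subsection{The test function}
\label{sect:TestFun}
Fix smooth $h_1,h_2$ supported in $[-\frac12,\frac12]$, with $h_1(0)=1$ and $\int h_2(s)e(-s)\,ds=1$.
Let $Z=C^{\epsilon/30}$ and $\lambda=|m_1^2m_2n_1n_2^2|^{1/3}$. Writing $z=b_{21}/b_{11}$, put
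\begin{gather*}
	\kappa(b)=f(b_{22}^{-3})\,h_1\Bigl(\frac{b_{11}}{b_{22}}-1\Bigr)h_2\Bigl(\frac{b_{12}}{b_{22}}\Bigr)h_1(Zz)\,e(-Z^{3/2}z), \\
	\kappa_q(b)=\kappa(b)\Delta_q(\lambda Cb_{21}), \qquad k_q=k_{C,\kappa_q}, \qquad F_q=k_q^\psi.
\end{gather*}
On the support of $\kappa$ we have $|\lambda Cb_{21}|\ll C/Z$. So \eqref{eq:DeltaBd} applies, and $F_q=0$ for $q>2Q$.

\subsection{The summation formula}
We prove part (1) of Theorem~\ref{thm:MainThm}.
Let $F=k_{C,\kappa}^\psi$, so that $F_q(g)=\Delta_q(\lambda g_{31})F(g)$.
Since $(1,t)w_5=[0,t^{-1/3}I_2,0]$, with the real cube root, we have
\[ T_{w_5}(F)(1,t)=\int\kappa\left(\frac{1}{Ct^{1/3}}\Matrix{1&s\\0&1}\right)e(-s)\,ds=f(C^3t). \]
The $(3,1)$ entry of $y_cw_l$ is $\pm c_1/\lambda$. Hence
\[ T_{w_5}(F_q)=\Delta_q(0)T_{w_5}(F), \qquad T_{w_l}(F_q)(y_c)=\Delta_q(c_1)T_{w_l}(F)(y_c), \]
and \eqref{eq:Weights} follows from \eqref{eq:Delta}.
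Summing Proposition~\ref{prop:LevelQ} over $q$ gives \eqref{eq:Main}.

\subsection{The spectral side}
For $0\le\sigma\le\theta$, put
\[ \mathcal{S}_q(k,\sigma)=\int_{\Xi\in\mathcal{B}(q),\ \sigma(\pi_\Xi)\le\sigma}\bigl|A_{\Rq\Xi}(n)A_\Xi(m)\mathcal{J}_{\pi_\Xi}(k)\bigr|\,d\Xi. \]
We defer the proofs of the next two propositions to Section~\ref{sect:Analysis}.

\begin{prop}
\label{prop:Key}
Let $X\ge1$. Suppose $\kappa'$ is supported in a fixed compact subset of $GL(2,\R)$ and in $|b_{21}|\ll1/X$, and that $\partial^\alpha\kappa'\ll X^{\alpha_{21}}$ for all multi-indices with $|\alpha|\le10$. Then
\[ \mathcal{S}_q(k_{C,\kappa'},\sigma)\ll C^{3+\epsilon}(qX)^{3/2}\Bigl(1+\frac{C^3}{(qX)^4}\Bigr)^\sigma. \]
The bound at $\sigma=0$ also holds for $q^{3/2}\int|\J(k_{C,\kappa'})|\,d\pi$.
\end{prop}

\begin{prop}
\label{prop:Comp}
If $C/Q<q\le2Q$, then the contribution of the complementary spectrum to $\mathcal{S}_q(k_q,\theta)$ is negligible.
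\end{prop}

Let $X_q=\max(1,C/qQ)$.
By a dyadic partition of unity in $b_{21}$, split $\kappa_q$ into $O(\log C)$ pieces indexed by $X=2^{-i}X_q\ge1$.
On the piece $X$ we have $|b_{21}|\ll1/X$, and also $|b_{21}|\gg1/X$ unless $X=X_q$.
By \eqref{eq:DeltaBd}, this piece is $Z^{15}(qQ)^{-1}$ times a function satisfying the hypotheses of Proposition~\ref{prop:Key}.
The bound there increases with $X$, because $4\theta<\frac32$. Applying it with a smaller $\epsilon$, we get
\[ \mathcal{S}_q(k_q,\sigma)\ll\frac{C^{3+2\epsilon/3}}{qQ}(qX_q)^{3/2}\Bigl(1+\frac{C^3}{(qX_q)^4}\Bigr)^\sigma. \]
For $q\le C/Q$ we have $qX_q=C/Q$, so these $q$ contribute
\[ \ll C^{3+\epsilon}Q^{-1}(C/Q)^{3/2}(Q^4/C)^\sigma. \]
At $\sigma=0$ this is $O(C^{3+\epsilon}Q^{1/2})$, and so is the contribution of $C/Q<q\le2Q$.
This proves part (2) of Theorem~\ref{thm:MainThm}.
Taking $\sigma=\theta$ for $q\le C/Q$, and using Proposition~\ref{prop:Comp} for the other $q$, proves part (3).

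\section{Analyzing the test function}
\label{sect:Analysis}

\subsection{Operator norms}

\begin{lem}
\label{lem:Norm}
If $k\in C_c^\infty(G)$ is supported on $\|g\|\ll D$, then $\|\pi(k)\|\ll D^{3\sigma(\pi)+\epsilon}\|k\|_2$, uniformly in the generic irreducible unitary representation $\pi$.
\end{lem}

\begin{proof}
We use the spectral radius argument of \cite{CHH}.
Let $\phi_0$ be Harish-Chandra's spherical function.
The function $\ell(g)=\|g\|\,\|g^{-1}\|$, formed with operator norms, is submultiplicative, and its supremum $\ell_0$ on the support of $k$ is $O(D^3)$.
For an $SO(3)$-finite vector $v$ and $\sigma=\sigma(\pi)$,
\[ \langle\pi(g)v,v\rangle\ll_{\pi,v}\ell(g)^\sigma\phi_0(g). \]
For tempered $\pi$ this is \cite[Thm 2]{CHH}. A complementary $\pi$ is infinitesimally a principal series with $\Re\mu=(\sigma,0,-\sigma)$, and then it is \cite[Props 7.14, 7.15]{Knapp}.

Let $\varrho$ be the norm of convolution by $|k|$ on $L^2(G)$.
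As $\phi_0$ is a matrix coefficient of a tempered representation,
\[ \bigl\langle(\pi(k)^*\pi(k))^jv,v\bigr\rangle\ll_{\pi,v}\ell_0^{2j\sigma}\int_G(|k|^**|k|)^{*j}\phi_0\le(\ell_0^\sigma\varrho)^{2j} \]
for all $j\ge1$. Such $v$ are dense, so the spectral theorem gives $\|\pi(k)\|\le\ell_0^\sigma\varrho$.
The Kunze-Stein inequality \cite{Cowling} says $\varrho\ll_p\|k\|_p$ for $1\le p<2$.
The support of $k$ has volume $O(D^{O(1)})$, so we conclude by H\"older's inequality with $p$ close to $2$.
\end{proof}

\subsection{A large sieve inequality}
For $B,X\ge1$, let
\[ a=\diag(B^{-2},B,B), \qquad \Omega_X=\{h\in G:\|h-I\|\le\tfrac12,\ |h_{31}|,|h_{32}|\le1/X\}. \]
The next lemma takes the place of a density theorem.
Its range at $X=1$ matches that of Blomer's theorem for prime level \cite{Blomer}.

\begin{lem}
\label{lem:Sieve}
Suppose $B^3\le(qX)^2$. Let $\phi\in C_c^\infty(G)$ be supported in $a\Omega_X$, and put $\phi^\iota(g)=\phi(g^\iota)$. Then each of
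\[ \int_{\mathcal{B}(q)}|A_\Xi(m)|^2\|v_\phi\|^2d\Xi, \quad q^{-3}\int_{\mathcal{B}(q)}|A_{\Rq\Xi}(n)|^2\|v_{\phi^\iota}\|^2d\Xi, \quad \int\bigl(\|v_\phi\|^2+\|v_{\phi^\iota}\|^2\bigr)d\pi \]
is $O(B^{-6}\|\phi\|_2^2)$.
\end{lem}

\begin{proof}
For every $g$, the set of $u\in U$ with $ug\in a\Omega_X$ has measure $O(B^{-6})$. By Cauchy-Schwarz,
\[ \int_{U\backslash G}|\phi^\psi|^2\ll B^{-6}\|\phi\|_2^2, \]
and the same holds for $\phi^\iota$. With \eqref{eq:Plancherel}, this gives the third bound.

Let $H(g)=\phi^\psi(mg)$ and $P(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma_0(q)}H(\gamma g)$.
By \eqref{eq:Unfold} and Parseval's identity, the first bound follows from
\begin{equation}
\label{eq:PNorm}
	\|P\|^2\ll\int_{U\backslash G}|H|^2.
\end{equation}
To prove this, let $\Gamma_\infty\subset\Gamma$ consist of the matrices with bottom row $(0,0,1)$, let $U'\subset U$ be the subgroup $u_{12}=0$, and put $P_0(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma_\infty}H(\gamma g)$.
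The terms of $P_0$ transform under $U'$ by the distinct characters $e(m_1(\gamma_{21}u_{13}+\gamma_{22}u_{23}))$, so they are orthogonal on $U'(\Z)\backslash U'$.

If $P_0(g)\ne0$, then the bottom row $x$ of $g$ lies in a box $\mathcal{X}$ of the form $|x_1|,|x_2|\ll B/X$, $|x_3|\ll B$.
The cosets $\Gamma_\infty\backslash\Gamma_0(q)$ are determined by their bottom rows, which lie in the $\Gamma_0(q)$-invariant lattice $L=q\Z\times q\Z\times\Z$.
Put $\mathcal{N}(g)=\sup_{u'\in U'}\#(Lu'g\cap\mathcal{X})$.
Applying Cauchy-Schwarz to the sum over $\Gamma_\infty\backslash\Gamma_0(q)$, then unfolding and using the orthogonality, we obtain
\[ \|P\|^2\le\int_{\Gamma_\infty\backslash G}\mathcal{N}|P_0|^2=\int_{U(\Z)\backslash G}\mathcal{N}|H|^2. \]
On the support of $H$, we have $g=um^{-1}ah$ with $u\in U$ and $h\in\Omega_X$.
The set $\mathcal{X}h^{-1}$ lies in a box of the same form as $\mathcal{X}$. So $(ql_1,ql_2,l_3)u'g\in\mathcal{X}$ implies
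\[ |l_1|\ll\frac{B^3}{qX}, \qquad |l_1u_{12}+l_2|\ll\frac{1}{qX}, \]
and leaves $O(1)$ choices for $l_3$.
On average over $u_{12}\in[0,1]$, the number of such pairs $(l_1,l_2)$ is $O(1+B^3/(qX)^2)=O(1)$.
Since $|H|$ is $U$-invariant, \eqref{eq:PNorm} follows.

Finally, let $P'$ be the Poincar\'e series of $(\phi^\iota)^\psi(n\,\cdot)$ on $\Gamma_0(q)^\iota$.
After applying $\iota$, the same argument gives $\|P'\|^2\ll B^{-6}\|\phi\|_2^2$.
We have
\[ \langle\Rq^*P',\Xi v\rangle=\langle P',\Rq\Xi v\rangle=|n_1n_2|\,\wbar{A_{\Rq\Xi}(n)}\,\langle v_{\phi^\iota},v\rangle, \]
so the second bound follows from Parseval's identity and Lemma~\ref{lem:Rq}.
\end{proof}

\subsection{Bounds for the Bessel distribution}
Let $D,X\ge1$. We say $k\in C_c^\infty(G)$ has \emph{type} $(D,X)$ if $k(g)=\tilde{k}(g/D)$, for a smooth function $\tilde k$ on $3\times3$ matrices such that:
\begin{itemize}
\item on its support, all entries are $O(1)$, the $(3,1)$ entry is $O(1/X)$, and the lower left minor has absolute value $\asymp1$;
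\item $\partial^\alpha\tilde{k}\ll X^{\alpha_{31}}$ for $|\alpha|\le10$.
\end{itemize}
Haar measure is a constant times $|\det b|^{-1}\prod_{(i,j)\ne(1,3)}dg_{ij}$, so the support of $k$ then has measure $O(D^6/X)$.

\begin{lem}
\label{lem:Type}
If $k$ has type $(D,X)$ and $1\le B^3\le(qX)^2$, then $k'(g)=k(a^{-1}ga^\iota)$ satisfies
\[ \mathcal{S}_q(k',\sigma)\ll(qX)^{3/2}B^{-6}D^{3+3\sigma+\epsilon}. \]
The bound at $\sigma=0$ also holds for $q^{3/2}\int|\J(k')|\,d\pi$.
\end{lem}

\begin{proof}
Let $E_{ij}$ be the matrix units.
Take a basis of the Lie algebra of the parabolic subgroup $p_{31}=p_{32}=0$, and adjoin $X^{-1}E_{31}$ and $X^{-1}E_{32}$.
Let $E$ run through the products of at most five of these elements, viewed as left-invariant differential operators.

Near the identity, use the coordinates $h=\exp((s_1E_{31}+s_2E_{32})/X)\,p$.
Haar measure is $\asymp X^{-2}ds\,dp$, and the derivatives in $(s,p)$ of order at most five are combinations of the $E$ with bounded coefficients.
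Sobolev's inequality in dimension eight therefore gives
\[ |\Phi(I)|^2\ll X^2\sum_E\int_{\Omega_X}|E\Phi|^2 \]
for smooth $\Phi$. By duality, there are $\phi_E\in L^2(\Omega_X)$, independent of $\Phi$, with
\begin{equation}
\label{eq:Sobolev}
	\Phi(I)=\sum_E\int(E\Phi)\,\phi_E, \qquad \|\phi_E\|_2\ll X.
\end{equation}

We apply this in both variables to $\Phi(h,h')=\J\bigl(k((ah)^{-1}\cdot(ah')^\iota)\bigr)$, for which $\Phi(I,I)=\J(k')$.
Applying $E$ in $h$ and $E'$ in $h'$ replaces $k$ by a derivative $k_{E,E'}$, taken on the left along $E$ and on the right along $E'^\iota$.
These derivatives are built from linear vector fields in the matrix entries, which commute with scaling by $D$.
In each of them, $\partial/\partial g_{31}$ occurs only with a factor $g_{31}$ or $X^{-1}$.
Hence $k_{E,E'}\ll1$ and $\|k_{E,E'}\|_2\ll D^3X^{-1/2}$.

Suppose first that the $\phi_E$ are smooth. Put $\phi(g)=\phi_E(a^{-1}g)$ and $\phi'(g)=\wbar{\phi_{E'}(a^{-1}g)}$.
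By the definition of $\J$, the term $(E,E')$ of $\J(k')$ equals
\[ \int_Gk_{E,E'}(g)\langle v_\phi,\pi(g)v_{\phi'^\iota}\rangle\,dg\ll D^{3+3\sigma(\pi)+\epsilon}X^{-1/2}\|v_\phi\|\,\|v_{\phi'^\iota}\|, \]
where we used Lemma~\ref{lem:Norm}.
By Cauchy-Schwarz and Lemma~\ref{lem:Sieve}, the integral of $\|v_\phi\|\,\|v_{\phi'^\iota}\|$ against $|A_{\Rq\Xi}(n)A_\Xi(m)|\,d\Xi$, or against $q^{3/2}d\pi$, is $O(q^{3/2}B^{-6}X^2)$.
This gives the result.
In general, we approximate the $\phi_E$ of \eqref{eq:Sobolev} in $L^2(\Omega_X)$ by smooth functions and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Key}]
Take $B=\min((qX)^{2/3},C^{1/2})$ and $D=C/B^2$. Then $k=k_{D,\kappa'}$ has type $(D,X)$, and
\[ a^{-1}[x,b,x']a^\iota=[B^3x,B^{-2}b,B^3x']. \]
So $k'$ is the function $k_{C,\kappa'}$ with $\chi(x)\chi(x')$ replaced by $\chi(B^3x)\chi(B^3x')$.
By \eqref{eq:Equivariance}, in block coordinates $\J$ is the product of $e(-x_1-x_2')\,dx\,dx'$ with a distribution in $b$. Therefore
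\[ \J(k')=B^{-12}\,\frac{\what\chi(B^{-3},0)\what\chi(0,B^{-3})}{\what\chi(1,0)\what\chi(0,1)}\,\J(k_{C,\kappa'}). \]
The proposition follows from Lemma~\ref{lem:Type}, since $B^6D^3=C^3$ and $D^3\le1+C^3/(qX)^4$.
\end{proof}

\subsection{The complementary series}
We prove Proposition~\ref{prop:Comp}.
Write $z=g_{31}/g_{21}$.
Let $\mathcal{C}$ be the class of functions $e(-Z^{3/2}z)\tilde{k}(g/C)$, where $\tilde{k}$ is as in the definition of type $(C,Z)$, with the derivative bounds holding to all orders, and where $|g_{21}|\asymp C$ on the support.
Since $qQ>C$, \eqref{eq:DeltaBd} shows that $k_q\in\mathcal{C}$.

Let $L_{ij}=\sum_lg_{jl}\,\partial/\partial g_{il}$ be the derivative along left multiplication by $E_{ij}$.
The Casimir operator is $2\sum_{i<j}L_{ij}L_{ji}+L_0$, where $L_0$ is a quadratic polynomial in the diagonal vector fields.
It acts on $\J$ by $\mu_1^2+\mu_2^2+\mu_3^2-2$.
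By \eqref{eq:Equivariance}, $\J(L_{12}k)=\J(L_{23}k)=2\pi i\J(k)$ and $\J(L_{13}k)=0$. Thus
\[ (\mu_1^2+\mu_2^2+\mu_3^2-2)\J(k)=\J\bigl(4\pi i(L_{21}+L_{32})k+L_0k\bigr). \]
The diagonal fields and $L_{21}$ send $z$ and $g_{31}$ to bounded smooth multiples of themselves.
As $z\ll1/Z$, they map $\mathcal{C}$ into $Z^{1/2}\mathcal{C}$.
On the other hand, $L_{32}z=1$, so $L_{32}k\in-2\pi iZ^{3/2}k+Z\mathcal{C}$.
Hence for $k\in\mathcal{C}$ there is $k^{(1)}\in\mathcal{C}$, independent of $\pi$, with
\[ (\mu_1^2+\mu_2^2+\mu_3^2-2-8\pi^2Z^{3/2})\J(k)=Z\J(k^{(1)}). \]
For complementary $\pi$, we have $\mu_1^2+\mu_2^2+\mu_3^2=2\sigma^2-6\tau^2<2$.
After $j$ steps, this gives $|\J(k_q)|\le Z^{-j/2}|\J(k^{(j)})|$, where $k^{(j)}\in\mathcal{C}$ with constants depending on $j$.
The function $Z^{-15}k^{(j)}$ has type $(C,1)$.
By Lemma~\ref{lem:Type} with $B=X=1$, the complementary spectrum contributes $O_j(Z^{15-j/2}q^{3/2}C^5)$, and $j$ is arbitrary.
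This completes the proof of Theorem~\ref{thm:MainThm}.

\section{The lower bound}

We now prove Theorem~\ref{thm:Lower}.
The $w_5$ weight is a boundary value of the long-element weight, at the point corresponding to $c_1=0$.
We will show that, if $\mathcal{S}$ is small, this boundary value is nearly determined by the values at integers $c_1\ne0$.

\subsection{The $w_5$ weight as a limit}
The following is an archimedean case of a germ expansion; compare \cite{JY}, and \cite[Sect 6.3]{But} for one particular $F$.

\begin{lem}
\label{lem:Germ}
For any test function $F$, locally uniformly in $t>0$, we have as $X\to\infty$
\[ X^{-1/2}T_{w_l}(F)(-X^2,-t/X)=2^{-1/2}\sum_\pm e\bigl(\mp(2X+\tfrac18)\bigr)T_{w_5}(F)(1,\pm t)+o(1). \]
\end{lem}

\begin{proof}
Let $F^\flat(b)=\int F([0,b,x'])e(-x_2')\,dx'$, so that $T_{w_5}(F)(1,\pm t)=F^\flat(\pm t^{-1/3}I_2)$.
For $y=(-X^2,-t/X)$ and $u_{12}=Xs$, we have $yw_lu=[0,b,x']$ with $x_2'=u_{23}$ and
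\[ t^{1/3}b=\Matrix{0&-X\\1/X&s}=\Matrix{1&-X/s\\0&1}\Matrix{1/s&0\\1/X&s}. \]
Hence
\[ T_{w_l}(F)(y)=X\int e\bigl(-X(s+s^{-1})\bigr)F^\flat\left(t^{-1/3}\Matrix{1/s&0\\1/X&s}\right)ds. \]
On the support of $F$, the bottom row and the exterior product of the two lower rows both have length $\asymp_F1$.
As $\det b=t^{-2/3}$, the second condition bounds $x'$, and the first then gives $|s|\asymp_{F,t}1$ for large $X$.
The lemma follows from stationary phase at $s=\pm1$.
\end{proof}

\subsection{Averaging over the second modulus}
Choose $\varepsilon\in\{\pm1\}$ and $\omega\in C_c^\infty(\R^+)$ with $\int f(\varepsilon t)\omega(t)t^{-2}dt\ne0$, and choose $h\in C_c^\infty(1,2)$ with $\int h=1$.
We use only those signs of $c_1,c_2$ for which both coordinates of $y_c$ are negative, and from now on $c_1,c_2$ denote absolute values.
Then $y_c=(-X^2,-t/X)$ with
\[ X=\lambda_1\sqrt{c_2}/c_1, \qquad t=\lambda_2c_2^{-3/2}, \]
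where $\lambda_1,\lambda_2>0$ depend only on $m,n$. For a function $\Psi(X,t)$ and real $c_1>0$, put
\begin{align*}
	\Lambda_{c_1}(\Psi)&=\frac32\sum_{c_2\ge1}\frac{\omega(C^3t)}{c_2}\,e(2\varepsilon X)\Psi(X,t), \\
	\Lambda_0(\Psi)&=\lim_{X_0\to\infty}\iint h(X/X_0)\,\omega(C^3t)\,e(2\varepsilon X)\Psi(X,t)\frac{dX}{X_0}\frac{dt}{t}.
\end{align*}

\begin{lem}
\label{lem:Beta}
Let $(\rho,\nu)$ be admissible, and put $\beta(x)=\Lambda_x\bigl((C^3t)^\rho j_\nu\bigr)$. Suppose $1\le x\ll C^{1-\delta}$ and write $Y=C/x$.
\begin{enumerate}
\item We have $\beta(0)\ll V/M$ and $(x\partial_x)^i\beta(x)\ll_i M^\delta V\Bigl(\dfrac{Y}{M(Y+M)}\Bigr)^{1/2}(Y+M)^i$.
\item If $M\ll C^{-\delta}Y$, then $(x\partial_x)^i\beta(x)\ll_iM^i$ and $\beta(x)-\beta(0)\ll C^\delta VY^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Classical}(2),
\[ \beta(0)=a_{-\varepsilon}(\infty)\int\omega(u)u^\rho\frac{du}{u}\ll_N(1+|\rho|)^{-N}. \]
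So (1) follows from \eqref{eq:VM} and Lemma~\ref{lem:Classical}(1), since $c_2\asymp C^2$ and $X\asymp Y$ in the sum.

For (2), insert Lemma~\ref{lem:Classical}(2).
Each application of $c_2\partial_{c_2}$ to the summand costs $O(Y)=O(C)$, while $c_2\asymp C^2$.
By Poisson summation, we may therefore replace the sum by an integral, with negligible error.
The term containing $e(4\varepsilon X)$ is negligible, because each integration by parts saves $M/Y\ll C^{-\delta}$.
Both statements remain true after differentiating in $x$. What is left is
\[ \int\omega(u)u^\rho\,a_{-\varepsilon}(\lambda_3Yu^{-1/3})\frac{du}{u}, \]
for a constant $\lambda_3>0$. This gives the bound on the derivatives, and also
\[ \beta(x)-\beta(0)\ll\min(1,M^2/Y)\le MY^{-1/2}. \]
That suffices if $|\rho|\le|\nu|/6$ or $M\le C^\delta$, for then $M\ll C^\delta V$.
Otherwise $|\rho|\asymp M\gg C^\delta(1+|\nu|^2/Y)$, and integration by parts shows that $\beta(x)$ and $\beta(0)$ are both negligible.
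\end{proof}

\subsection{Duality}
Let $\alpha(c_1)\ll1$ be a sequence supported on $1\le c_1\ll C^{1-\delta}$, with $\sum|\alpha(c_1)|\ll C^{1/2}$.
For $\beta$ as in Lemma~\ref{lem:Beta}, define
\[ \mathcal{D}_q(\beta)=\varphi(q)\beta(0)-\sum_{c_1\ge1}\alpha(c_1)\ram_q(c_1)\beta(c_1), \qquad \eta_q=\sup_{(\rho,\nu)}\frac{M^{2\delta}}{V}|\mathcal{D}_q(\beta)|. \]
We claim that
\begin{equation}
\label{eq:Duality}
	C^3\ll C^{-1/2}\mathcal{L}+C^{O(\delta)}\sum_q\bigl(\eta_q+qC^{-1/2}\bigr)\|\what{F}_q\|_1.
\end{equation}
Let $\Psi_q(X,t)=t^{-1}X^{-1/2}T_{w_l}(F_q)(-X^2,-t/X)$. By Lemma~\ref{lem:Germ} and the hypothesis,
\[ \Bigl|\sum_q\varphi(q)\Lambda_0(\Psi_q)\Bigr|=2^{-1/2}C^3\Bigl|\int f(\varepsilon t)\omega(t)\frac{dt}{t^2}\Bigr|\asymp C^3. \]
In $\Lambda_{c_1}$ we have $c_2^{-1}t^{-1}X^{-1/2}\asymp C^{-1/2}(c_1c_2)^{1/2}$, so
\[ \sum_{c_1}\alpha(c_1)\sum_q\ram_q(c_1)\Lambda_{c_1}(\Psi_q)\ll C^{-1/2}\mathcal{L}. \]
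It remains to bound $\varphi(q)\Lambda_0(\Psi_q)-\sum\alpha(c_1)\ram_q(c_1)\Lambda_{c_1}(\Psi_q)$ for each $q$.
We insert \eqref{eq:Plancherel} and Proposition~\ref{prop:Expansion} before letting $X_0\to\infty$.
By that proposition and Lemma~\ref{lem:Classical}(1), the resulting coefficient of $\what{F}_q(\pi)$ is bounded uniformly in $\pi$ and $X_0$.
By Fatou's lemma, it is enough to bound its upper limit for each $\pi$.
The measure $\mathfrak{m}$ contributes $O(C^{3\delta}\eta_q)$.
Since $Xt\ll C^{-2}$ in $\Lambda_{c_1}$, the error $\mathcal{E}$ contributes $O(qC^{-1/2+O(\delta)})$.
This proves \eqref{eq:Duality}.

\subsection{Level one}
Take $\alpha(1)=1$ and $\alpha(c_1)=0$ otherwise, so that $\mathcal{D}_1(\beta)=\beta(0)-\beta(1)$.
By Lemma~\ref{lem:Beta}, this is $O(VC^{\delta-1/2})$ if $M\le C^{1-\delta}$, and $O(VM^{\delta-1/2})$ in any case.
Hence $\eta_1\ll C^{-1/2+O(\delta)}$, and \eqref{eq:Duality} gives the second assertion of Theorem~\ref{thm:Lower}.

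\subsection{All levels}
Let $R\asymp C^{1/2-2\delta}$ be a power of two, and let $P$ run through $1,2,4,\dots,R$. Write $q'\sim P$ for $P/2<q'\le P$. Put
\[ K_P=C^{3\delta}PR, \qquad Y_P=\frac{C}{K_P}\asymp\frac{C^\delta R}{P}, \qquad \alpha(c_1)=\sum_P\frac{h(c_1/K_P)}{K_P}\sum_{q'\sim P}\ram_{q'}(c_1). \]
Then $\alpha\ll1$, since $P^2\le K_P$. The bound $|\ram_{q'}(c_1)|\le(q',c_1)$ gives $\sum|\alpha(c_1)|\ll R\log R\ll C^{1/2}$.
By \eqref{eq:Duality}, the first assertion of Theorem~\ref{thm:Lower} will follow from
\begin{equation}
\label{eq:Eta}
	\eta_q\ll C^{O(\delta)}q^{3/2}R^{-1/2}.
\end{equation}
For $q>C^2$, this follows from the trivial bound $\eta_q\ll qC^{1/2}$ given by Lemma~\ref{lem:Beta}(1).
So let $q\le C^2$. Opening the Ramanujan sums, we have
\[ \sum_{c_1}\alpha(c_1)\ram_q(c_1)\beta(c_1)=\sum_P\sum_{q'\sim P}\ \sideset{}{^*}\sum_{l'\,(q')}\ \sideset{}{^*}\sum_{l\,(q)}\beta_P\Bigl(\frac{l'}{q'}-\frac lq\Bigr), \]
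where the stars denote reduced residues and
\[ \beta_P(\zeta)=\frac{1}{K_P}\sum_{c_1}h(c_1/K_P)\beta(c_1)e(c_1\zeta). \]
We write $\|\zeta\|$ for the distance from $\zeta$ to $\Z$.

\subsubsection{The range $M\le R/q$}
Here $q\le R$. For $x\asymp K_P$, we have $(x\partial_x)^i\beta(x)\ll_iC(C^\delta M)^i$; this is Lemma~\ref{lem:Beta}(2) if $Y_P\ge C^\delta M$, and Lemma~\ref{lem:Beta}(1) otherwise.
If $\zeta=l'/q'-l/q$ is not an integer, then $K_P\|\zeta\|\ge K_P/(qP)\ge C^{3\delta}M$, so $\beta_P(\zeta)$ is negligible by Poisson summation.

There remain the $\varphi(q)$ terms with $q'=q$ and $l'=l$.
For these, $Y_P\asymp C^\delta R/q\ge C^\delta M$, and Lemma~\ref{lem:Beta}(2) gives $\beta_P(0)=\beta(0)+O(C^\delta VY_P^{-1/2})$.
Thus $\mathcal{D}_q(\beta)\ll C^\delta Vq^{3/2}R^{-1/2}$, in accordance with \eqref{eq:Eta}.

\subsubsection{The range $M>R/q$}
Fix $P$ and write $Y=Y_P$.
By Lemma~\ref{lem:Beta}(1) and Poisson summation, $\beta_P(\zeta)$ is a negligible multiple of $VM^{\delta-1/2}$ unless $\|\zeta\|\le C^\delta(Y+M)/K_P$.
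The number of triples $(q',l',l)$ satisfying this condition is
\[ \ll\sum_{q'\sim P}\Bigl((q,q')+\frac{qq'C^\delta(Y+M)}{K_P}\Bigr)\ll\frac{C^\delta qP(Y+M)}{R}, \]
because $qM>R$. As $P^2\le K_P$, the classical large sieve, applied for each $l$, gives
\[ \sum_{q',l',l}\Bigl|\beta_P\Bigl(\frac{l'}{q'}-\frac lq\Bigr)\Bigr|^2\ll q\sup_{x\asymp K_P}|\beta(x)|^2\ll\frac{qM^{2\delta}V^2Y}{M(Y+M)}. \]
We apply Cauchy-Schwarz, use $PY/R\asymp C^\delta$, and sum over $P$. Together with $\beta(0)\ll V/M$, this yields
\[ \mathcal{D}_q(\beta)\ll C^{2\delta}qVM^{\delta-1/2}. \]
Since $M^{3\delta-1/2}\le R^{3\delta}(q/R)^{1/2}$, we obtain \eqref{eq:Eta}.
Taking $\delta$ small in terms of $\epsilon$ completes the proof of Theorem~\ref{thm:Lower}.

\section{Bounds on Bessel functions}
\label{sect:BesselProofs}

\subsection{The classical functions}
We prove Lemma~\ref{lem:Classical}, starting with (2).
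The function $j_\nu$ solves $u''+p^2u=0$, where $p^2=16\pi^2-(\nu^2-\frac14)X^{-2}$.
There are no turning points in $\Re X\ge\frac12(1+|\nu|)$.
On this half-plane, the Liouville-Green approximation \cite[Ch 6, Thm 11.1]{Olver}, taken along vertical paths, shows that the two Hankel components of $j_\nu$ are $e(\pm2X)a_\pm(X)$ with
\[ a_\pm(X)=a_\pm(\infty)\Bigl(\frac{4\pi}{p}\Bigr)^{1/2}\exp\Bigl(\mp i\int_X^\infty(p-4\pi)\Bigr)\Bigl(1+O\Bigl(\frac{1}{\Re X}\Bigr)\Bigr). \]
Hankel's asymptotic formula gives $a_\pm(\infty)\ll1$.
For real $X\ge1+|\nu|$, the integral is $O((1+|\nu|^2)/X)$, and its imaginary part is $O(1)$ because $\Im(\nu^2)\ll|\nu|$.
The imaginary part stays bounded on the disc of radius $\frac12X(1+|\nu|^2/X)^{-1}$ about $X$.
So $a_\pm\ll1$ on that disc, and Cauchy's estimates give (2).

Next we prove (1) for $i=0$.
If $\nu\in\N$, then $|J_\nu|\le1$ and (2) give $j_\nu(X)\ll\min(X,M)^{1/2}$, which suffices because $V\asymp M$.
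If $|\Re\nu|\le\delta$, we claim that
\[ j_\nu(X)\ll(1+|\nu|)^\delta\Bigl(\frac{X}{X+|\nu|}\Bigr)^{1/2}. \]
For $0\le\Re\nu\le1$, this holds without the first factor by \cite[Lem 7]{But}.
On $\Re\nu=-1$, it holds with $1$ in place of $\delta$, by the recurrence $J_{\nu-1}(x)=\frac{2\nu}{x}J_\nu(x)-J_{\nu+1}(x)$.
The claim then follows from the Phragm\'en-Lindel\"of principle.
It suffices because $V^2(X+|\nu|)\gg M(X+M)$ by \eqref{eq:VM}.

Finally, $u=J_\nu(4\pi X)$ satisfies $(X\partial_X)^2u=(\nu^2-16\pi^2X^2)u$.
Taylor's formula on an interval of length $(X+M)^{-1}$ in $\log X$ then bounds the first derivative, and the equation bounds the higher ones.

\subsection{The long-element function}
We prove Proposition~\ref{prop:Expansion}.
For $d=0,1$, we first move away from the walls of the Weyl chamber.
By holomorphy, $K^d_{w_l}(y,\mu)$ is the mean of $K^d_{w_l}(y,\mu+(\zeta,0,-\zeta))$ over a circle $|\zeta|=\delta'$.
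We can choose $\delta'\in[\delta/4,\delta/2]$, depending on $\mu$, so that all differences of the shifted coordinates are $\gg\delta$.
So we may assume $|\Re\mu_i|\le\delta/2$ and $|\mu_i-\mu_j|\gg\delta$ for $i\ne j$.

In this proof, let $M=1+\|\mu\|$; this is comparable to the earlier $M$ for the pairs $(\rho,\nu)$ that occur.
Write $s_i=\sigma_i+i\tau_i$, and put
\[ \mathfrak{c}(\tau)=\prod_{j=1}^3(1+|i\tau-\mu_j|), \qquad \mathfrak{d}(\tau)=1+\min_j|\tau-\Im\mu_j|, \]
so that $\mathfrak{c}(\tau)\gg(M+|\tau|)\mathfrak{d}(\tau)^2$.
Away from the poles, Stirling's formula \cite[Props 9, 10]{But} gives, for every $d$,
\begin{equation}
\label{eq:Stirling}
	\what{K}(s)\ll M^{O(\delta)}(1+|\tau_1+\tau_2|)^{\frac12-\sigma_1-\sigma_2}\mathfrak{c}(\tau_1)^{\sigma_1-\frac12}\mathfrak{c}(-\tau_2)^{\sigma_2-\frac12}.
\end{equation}
After division by $tX^{1/2}$, the integrand of \eqref{eq:MB} is
\[ (4\pi^2)^{2-s_1-s_2}X^{\frac12-2s_1+s_2}t^{-s_2}\what{K}(s). \]
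Let $\tau_0=X+2M$. We take the $s_1$ contour along $\sigma_1=\delta$ for $|\tau_1|\le\tau_0$ and along $\sigma_1=-\frac12$ for $|\tau_1|\ge\tau_0$, joined by horizontal segments.
We move the $s_2$ contour to $\sigma_2=-\frac12+\delta$ and call the shifted integral $\mathcal{E}$.

\subsubsection{The residues}
For $d=0,1$, we cross the simple poles $s_2=-\mu_j$.
We evaluate the $s_1$ integrals by
\[ \int x^{-s_1}\frac{\Gamma(s_1-\mu_3')}{\Gamma(1-s_1+\mu_2')}\frac{ds_1}{2\pi i}=x^{\mu_1'/2}J_{\mu_2'-\mu_3'}(2\sqrt{x}). \]
The result is a sum, over all permutations $\mu'$ of $\mu$, of bounded multiples of
\[ \frac{\mathbf{csc}^d(\mu)\,(8\pi^3t)^\rho X^{1/2}J_\nu(4\pi X)}{\Gamma(1+\mu_1'-\mu_2')\Gamma(1+\mu_1'-\mu_3')}, \qquad \rho=\mu_1', \quad \nu=\mu_2'-\mu_3'. \]
Here $\mu_1'-\mu_2'=\frac12(3\rho-\nu)$ and $\mu_1'-\mu_3'=\frac12(3\rho+\nu)$.
By Stirling's formula, the coefficient of $t^\rho j_\nu(X)$ is $O(M^{2\delta}/V)$.

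For $d\ge2$, we cross only $s_2=2r$.
The residue is a bounded multiple of
\[ \frac{\Gamma(\frac{d-1}{2}+3r)}{\Gamma(\frac{d+1}{2}-3r)}(8\pi^3t)^\rho j_\nu(X), \qquad \rho=-2r, \quad \nu=d-1, \]
and the quotient has absolute value $|\frac{d-1}{2}+3r|^{-1}\asymp1/V$.
These terms define $\mathfrak{m}$.

\subsubsection{The shifted integral}
We suppress factors $(MX/t)^{O(\delta)}$.
Insert the inequality $1+|\tau_1+\tau_2|\le(M+|\tau_1|)(M+|\tau_2|)/M$ in \eqref{eq:Stirling} and integrate over $\tau_2$. This gives
\[ \mathcal{E}(X,t)\ll\frac{t^{1/2}}{M}\int\frac{(M+|\tau_1|)^{1/2}}{\mathfrak{d}(\tau_1)}\Bigl(\frac{X}{\mathfrak{d}(\tau_1)}\Bigr)^{-2\sigma_1}|ds_1|\ll\frac{(t\tau_0)^{1/2}}{M}\ll\Bigl(\frac{Xt}{M}\Bigr)^{1/2}. \]
The factor $M^{-1/2}$ absorbs $M^{O(\delta)}$, and the pointwise bound follows.

For the averaged bound, we integrate over $X$ and $t$ first.
By stationary phase and integration by parts, these integrals are together
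\[ \ll_N X_0^{-2\sigma_1+\sigma_2}\Bigl(1+\frac{|2\tau_1-\tau_2|}{X_0}\Bigr)^{-N}C^{3\sigma_2}(1+|\tau_2|)^{-N}. \]
We may now move the $s_1$ contour to $\sigma_1=\frac12$, crossing no poles.
There \eqref{eq:Stirling} gives $\what{K}(s)\ll(1+|\tau_1+\tau_2|)^{1/2-\delta}$, because $\mathfrak{c}(-\tau_2)\gg M$.
The total is
\[ \ll X_0^{-\frac32+\delta}\cdot X_0^{\frac32-\delta}\cdot C^{-\frac32+3\delta}\ll C^{-1}, \]
which completes the proof.

\end{document}
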